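\documentclass{article}
\usepackage[left=3cm,right=3cm,bottom=4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}[1]{\mathbf{1}[#1]}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\ls}{\lambda^*_n}
\newcommand{\barm}{\overline{m}_n}
\newcommand{\dbar}{\bar d}
\newcommand{\hW}{\widehat W}
\newcommand{\ER}{Erd\H{o}s--R\'enyi }

\title{The Minimax Redundancy of Sparse Graphons:\\ A Sharp Threshold for Universal Graph Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
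\maketitle

\begin{abstract}
Known universal compression theorems for sparse graphons fix the graphon and then let the number of vertices $n$ grow. We determine what one code can achieve for all graphons at once, with no assumption on smoothness, rank or the latent space. For the class of all graphons with edge probabilities at most $\lambda/n$, where $1\le\lambda=o(n)$, the minimax redundancy is
\[
\frac{n\lambda}{2e}\Big(1-\frac{e\log n}{2\lambda}\Big)_+^2+o(n\lambda)\quad\text{nats}.
\]
Thus there is a phase transition at $\lambda=\frac e2\log n$. Below it, the redundancy is $O(n^{1-\delta})$. Above it, every code wastes a constant number of bits per edge on some graphon. A parameter-free mixture of block models is optimal throughout. For heavy-tailed graphs, we show that the redundancy per edge vanishes uniformly on the unit ball of $L^p$ graphons if and only if the degree scale is $o(\log n)$. Finally, $\frac e2\log n$ is also the sharp threshold for learning the law of the graph from a single sample, in edit distance.
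\end{abstract}

\section{Introduction}
\label{sec:intro}

Social networks, web graphs and biological interaction networks are expensive to store, and each of them is usually observed only once. A compressor for such data must therefore discover the regularities it exploits in the very graph that it is encoding. It is natural to ask how many bits this costs.

One line of work on graph compression tunes the method to a particular kind of data, as Boldi and Vigna did for the web \cite{BV}. A second line assumes a stochastic model and computes its entropy. Examples are the work of Choi and Szpankowski on unlabeled \ER graphs \cite{CS}, of Aldous and Ross on graphs with vertex names \cite{AR}, and of Abbe on block models \cite{Abbe}.

A third line asks for \emph{universal} codes, which do not know the model. Delgosha and Anantharam gave a code that attains the Bordenave--Caputo entropy \cite{BC} of a local weak limit \cite{DA20}. In \cite{DA21}, which is our starting point, they extended it to graphs of diverging degree sampled from an $L^2$ graphon. They also identified the right scale for the problem. The leading term of the entropy of a sparse graph depends only on its density, so a code exploits structure only if it is accurate to $o(1)$ bits \emph{per edge}.

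In these theorems the limit object is held fixed as $n\to\infty$. They give no rate, and so they do not say whether a graph of a given size, drawn from an unknown graphon, can be compressed well. In source coding this is the difference between weak and strong universality \cite{Davisson}, and the second is measured by the \emph{minimax redundancy}. For memoryless sources on an arbitrary alphabet, Orlitsky, Santhanam and Zhang showed that the pattern of a sequence has vanishing minimax redundancy per symbol \cite{OSZ}. The analogous question for graphs concerns graphons on an arbitrary latent space. The closest earlier result is due to Bhatt, Wang, Wang and Wang \cite{BWWW}. For block models with edge probabilities at most $\lambda/n$, they bounded the minimax redundancy below by a logarithmic quantity and above by about $n\lambda/(2e)$, and asked for the gap to be closed.

We determine the minimax redundancy, on a per-edge basis, for the class of all graphons bounded by $\lambda/n$. This class contains block models with any number of blocks. It is not totally bounded in $L^1$, so covering it by a net is of no use. Nevertheless, its redundancy per edge is polynomially small as long as $\lambda$ is less than
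\begin{equation}
\label{eq:lambda-star}
\ls:=\frac e2\log n
\end{equation}
by a constant factor. Beyond $\ls$ it is positive, and we find its value. The upper bound of \cite{BWWW} turns out to be tight for this class exactly when $\lambda/\log n\to\infty$. We also treat the unbounded graphons that produce heavy-tailed degrees.

Roughly speaking, the threshold arises as follows. The edges at a vertex carry at most $\lambda/e$ nats about its latent variable, this being the capacity of a peak-limited Poisson channel \cite{Kabanov,Davis}. So at most $e^{\lambda/e}$ kinds of vertex can be told apart. Their interactions form a table with $e^{2\lambda/e}$ entries, and this is less than $n$ exactly when $\lambda<\ls$. Our main tool makes this precise. It approximates the \emph{law of the graph} by that of block models, although the \emph{graphon} may be far from every step function with so few steps. The proof replaces the latent variables one at a time by samples from a small codebook, as in soft covering \cite{Wyner,HV}, using Maurey's empirical method \cite{Pisier} at each step. A replacement that fails is charged to the deletion of a vertex. Keeping track of these deletions gives the exact constant above the threshold.

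The same threshold governs a problem in statistics. Graphon estimation is usually studied for a fixed graphon \cite{BCCG,ALS}, or under block or smoothness assumptions \cite{GLZ,KTV}, or in the cut metric \cite{KV}. We ask instead for a model whose samples differ from true samples in few edges. Below $\ls$, one observed graph is enough to learn such a model for \emph{every} graphon. Above $\ls$, it is not.

The paper is organized as follows. Section~\ref{sec:prelim} collects background material, and Section~\ref{sec:approx} states the approximation result. Section~\ref{sec:main} formulates the problem and gives the main theorems. The code is described in Section~\ref{sec:code}. Sections~\ref{sec:approx-proof} and \ref{sec:heavy} contain the analysis for bounded and unbounded graphons respectively, and Section~\ref{sec:converse} contains the converse. The learning problem is treated in Section~\ref{sec:learning}.

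We end with some notation. Logarithms are natural and code lengths are in nats. We write $[n]:=\{1,\dots,n\}$, $x_+:=\max\{x,0\}$ and $\log^+x:=(\log x)_+$. Entropy, mutual information and relative entropy are denoted by $H$, $I$ and $D$. The Bernoulli law with mean $u$ is $\Ber(u)$, and $d_b(u\|v):=D(\Ber(u)\|\Ber(v))$. Inequalities between laws on a finite set are meant pointwise.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Graphons and block models}

Let $\mG_n$ be the set of simple graphs on $[n]$. A \emph{graphon} on a probability space $(\Omega,\mathcal F,\pi)$ is a symmetric measurable function $W:\Omega\times\Omega\to[0,\infty)$. To sample from it, draw latent variables $X_1,\dots,X_n$ independently from $\pi$, and join each pair $i<j$ independently with probability $\min\{1,W(X_i,X_j)\}$. We denote the resulting law on $\mG_n$ by $P_W$. The model of \cite{DA21} with target density $\rho_n$ is $P_{\rho_nW}$, and we put $\barm:=\binom n2\rho_n$. Expectations of functions of $W$ are taken under $\pi\times\pi$.

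If $\Omega$ has at most $k$ points, we call $P_W$ a \emph{$k$-block model}. For $0<\lambda\le n$, let $\mW_n(\lambda)$ be the class of all graphons, on all probability spaces, with values in $[0,\lambda/n]$.

If $W$ and $V$ are graphons on the same space, data processing gives
\begin{equation}
\label{eq:same-space}
D(P_W\|P_V)\le\binom n2\,\E\,d_b\big(\min\{1,W\}\,\big\|\,\min\{1,V\}\big).
\end{equation}
From $\log x\le x-1$ we have, for $u\in[0,1]$ and $v\in(0,\frac12]$,
\begin{equation}
\label{eq:db}
d_b(u\|v)\le u\log\frac uv+\frac{(1-u)(v-u)}{1-v}\le u\log^+\frac uv+2v.
\end{equation}

\subsection{Redundancy}

A law $Q$ on $\mG_n$ gives a prefix-free code with lengths at most $\log(1/Q(G))+\log2$. Conversely, by Kraft's inequality, the lengths of any prefix-free code are at least $\log(1/Q(G))$ for some law $Q$. Up to one bit, the expected length in excess of the entropy of $P_W$ is therefore $D(P_W\|Q)$. The \emph{minimax redundancy} of a class $\mW$ of graphons is
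\[
R_n(\mW):=\inf_Q\ \sup_{W\in\mW}D(P_W\|Q).
\]
Suppose that $W$ is a random element of $\mW$ and $G\sim P_W$. Then $\E D(P_W\|Q)\ge I(W;G)$ for every $Q$, and hence
\begin{equation}
\label{eq:capacity}
R_n(\mW)\ge I(W;G).
\end{equation}

\subsection{Edit distance and concentration}

The \emph{edit distance} between $G,G'\in\mG_n$ is the number of pairs that form an edge in exactly one of them. For laws $P,P'$ on $\mG_n$, let $\dbar(P,P')$ be the least expected edit distance over all couplings. This is a metric. By Kantorovich duality, it equals the maximum of $\E_P\varphi-\E_{P'}\varphi$ over functions $\varphi$ that are $1$-Lipschitz for the edit distance.

We use two standard inequalities. Consider a function of $N$ independent variables that changes by at most $a$ when one variable is changed. By the bounded difference inequality \cite[Theorem 6.2]{BLM}, it exceeds its mean by $t$ with probability at most $\exp(-2t^2/(Na^2))$. Next, consider a martingale with increments bounded by $1$, whose conditional variances sum to at most $v$. By Freedman's inequality \cite{Freedman}, it exceeds its initial value by $t$ with probability at most $\exp(-t^2/(2v+2t/3))$.

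\section{Approximating a Sparse Graphon by Block Models}
\label{sec:approx}

The following proposition says that an event that is likely under $P_W$ cannot be too unlikely under a suitable mixture of block models. It contains two bounds. The first will be used below the threshold, and the second above it. The proof is given in Section~\ref{sec:approx-proof}.

\begin{prop}
\label{prop:approx}
Fix $s\in(0,\frac12]$ and $C\ge1$, and put $r:=1+1/s$. The following holds for $n\ge n_0(s,C)$. Let $1\le\lambda\le C\log n$ and $\eta\in(0,\frac12]$, and let $N$ be an integer with $n^{1/4}\le N<n$. Put $\kappa:=\lambda(1/e+2s)$ and $\Gamma:=\min\{\Gamma_1,\Gamma_2\}$, where
\begin{align*}
\Gamma_1&:=2\eta n+3rn\Big(\frac{e^{(1+s)\kappa}}{\eta N}\Big)^{1/r},\\
\Gamma_2&:=2\eta n+rn\log4+s\kappa n+n\max_{0\le\beta\le1}\Big[\kappa\Big(\beta-\frac{\beta^2}2\Big)-\beta\log(\eta N)\Big].
\end{align*}
Then, for every $W\in\mW_n(\lambda)$, there is a mixture $M$ of $(N+1)$-block models such that
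\begin{equation}
\label{eq:approx}
P_W(\mE)\le2n^{-4}+\big(e^\Gamma M(\mE)\big)^{1/r}\qquad\text{for all }\mE\subseteq\mG_n.
\end{equation}
Each model in the mixture has edge probabilities at most $\lambda/n$ and block probabilities $(\frac{1-\eta}N,\dots,\frac{1-\eta}N,\eta)$.
\end{prop}

We will use the proposition in the following form.

\begin{cor}
\label{cor:approx}
In the setting of Proposition~\ref{prop:approx}, the following hold.
\begin{enumerate}
\item If $Q$ is a law with $Q\ge e^{-L}M$, then $\log(P_W(G)/Q(G))\le\Gamma+L+4r\log n$ with $P_W$-probability at least $1-3n^{-4}$.
\item There is a mixture $M'$ of $(N+1)$-block models with $D(P_W\|M')\le\Gamma+4r\log n+2$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $u:=\Gamma+L+4r\log n$ and $\mE:=\{P_W>e^uQ\}$. Then $M(\mE)\le e^LQ(\mE)\le e^{L-u}$, and \eqref{eq:approx} gives part 1. For part 2, let $M'$ be the average of $M$ and the uniform law on $\mG_n$, which is a $1$-block model. Apply part 1 with $Q=M'$ and $L=\log2$. On the exceptional event, use $\log(P_W/M')\le n^2$.
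\end{proof}

\section{Problem statement and main results}
\label{sec:main}

We seek one law $Q_n$ on $\mG_n$, depending only on $n$, such that $D(P_W\|Q_n)$ is as small as possible over an entire class of graphons. Neither the encoder nor the decoder knows the graphon, its latent space or its density. The law is constructed in Section~\ref{sec:code}, where we prove the only property of it that we need.

\begin{prop}
\label{prop:code}
For $n\ge2$ there is a law $Q_n$ on $\mG_n$ such that, for every $k\le n$, every mixture $P$ of $k$-block models satisfies $P\le n^{4k^2}Q_n$.
\end{prop}

With $\ls$ as in \eqref{eq:lambda-star}, define
\[
\Psi_n(\lambda):=\frac{n\lambda}{2e}\Big(1-\frac{\ls}\lambda\Big)_+^2.
\]
The next proposition is our converse, and it is proved in Section~\ref{sec:converse}. The case of two samples is needed only for the learning problem.

\begin{prop}
\label{prop:converse}
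Let $\lambda=\lambda_n$ satisfy $\ls<\lambda=o(n)$, and let $0<\beta_n\le1-\ls/\lambda$. There is a random graphon $W\in\mW_n(\lambda)$, taking finitely many values, with the following properties. It vanishes on $\mA\times\mA$, where $\mA$ is a set of latent values of probability $1-\beta_n$. Moreover, if $G_1,G_2$ are independent samples from $P_W$ given $W$, then
\[
I(W;G_1,\dots,G_j)\ge j\,\beta_n^2\,\frac{n\lambda}{2e}-o(n\lambda)\qquad\text{for }j=1,2.
\]
\end{prop}

We begin with the regime below the threshold.

\begin{thm}
\label{thm:below}
Let $\epsilon\in(0,1)$ and $n\ge n_0(\epsilon)$. For every $W\in\mW_n((1-\epsilon)\ls)$ we have
\[
D(P_W\|Q_n)\le n^{1-\epsilon^2/200}.
\]
Moreover, $\log(P_W(G)/Q_n(G))\le n^{1-\epsilon^2/200}$ with $P_W$-probability at least $1-3n^{-4}$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop:approx} with
\begin{equation}
\label{eq:params}
\lambda=(1-\epsilon)\ls,\qquad s=\epsilon/20,\qquad\eta=n^{-\epsilon/16},\qquad N=\lceil n^{1/2-\epsilon/16}\rceil.
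\end{equation}
Since $(1+s)(1+2es)\le1+\epsilon/2$, we have $e^{(1+s)\kappa}\le n^{1/2-\epsilon/4}$. Also $\eta N\ge n^{1/2-\epsilon/8}$ and $r\le21/\epsilon$. Hence $\Gamma_1\le2n^{1-\epsilon/16}+3rn^{1-\epsilon^2/168}$. For $n$ large it follows that
\begin{equation}
\label{eq:budget}
\Gamma+4(N+1)^2\log n+4r\log n+2\le n^{1-\epsilon^2/200}.
\end{equation}
By Proposition~\ref{prop:code}, both $M$ and $M'$ are at most $n^{4(N+1)^2}Q_n$. The two claims now follow from the two parts of Corollary~\ref{cor:approx}.
\end{proof}

Our main result gives the minimax redundancy throughout the sparse regime.

\begin{thm}
\label{thm:main}
Assume that $1\le\lambda_n=o(n)$. Then
\[
R_n(\mW_n(\lambda_n))=\Psi_n(\lambda_n)+o(n\lambda_n),
\]
and $Q_n$ attains this value, that is, $\sup_{W\in\mW_n(\lambda_n)}D(P_W\|Q_n)=\Psi_n(\lambda_n)+o(n\lambda_n)$.
\end{thm}

\begin{proof}
Write $\lambda=\lambda_n$. The lower bound is trivial when $\lambda\le\ls$. Otherwise it follows from \eqref{eq:capacity} and Proposition~\ref{prop:converse}, with $j=1$ and $\beta_n=1-\ls/\lambda$.

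For the upper bound we may pass to a subsequence along which $\lambda/\ls\to\gamma\in[0,\infty]$. If $\gamma<1$, Theorem~\ref{thm:below} applies.

Suppose that $1\le\gamma<\infty$. Fix $s$, and take $\eta=\frac12$ and $N=\lceil\sqrt n/\log n\rceil$. Then $(N+1)^2\log n=o(n)$ and $\log(\eta N)=\frac12\log n-O(\log\log n)$. Corollary~\ref{cor:approx} with the bound $\Gamma_2$, together with Proposition~\ref{prop:code}, gives
\[
D(P_W\|Q_n)\le n\max_{0\le\beta\le1}\Big[\frac\lambda e\Big(\beta-\frac{\beta^2}2\Big)-\frac\beta2\log n\Big]+3sn\lambda+O_s(n\log\log n),
\]
uniformly in $W$. The maximum is attained at $\beta=(1-\ls/\lambda)_+$, and the first term equals $\Psi_n(\lambda)$. The last term is $o(n\lambda)$, and $s$ is arbitrary.

Finally, suppose that $\gamma=\infty$, so that $\Psi_n(\lambda)=(1-o(1))n\lambda/(2e)$. As in \cite{BWWW}, we compare with an \ER graph. Put $\sigma:=\lambda/n$. The function $u\mapsto d_b(u\|\sigma/e)$ is convex, and it equals $\sigma/e+O(\sigma^2)$ at both $u=0$ and $u=\sigma$. By \eqref{eq:same-space} and Proposition~\ref{prop:code} with $k=1$, we get $D(P_W\|Q_n)\le\binom n2(\sigma/e+O(\sigma^2))+4\log n$.
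\end{proof}

\begin{rem}
The laws $P_W$ and $Q_n$ are invariant under relabeling the vertices, and by convexity the infimum defining $R_n$ may be restricted to invariant laws. The relative entropy between invariant laws is unchanged when graphs are replaced by their isomorphism classes. Theorems~\ref{thm:below} and \ref{thm:main} therefore hold for unlabeled graphs as well.
\end{rem}

Heavy-tailed degrees require unbounded graphons. The setting of \cite{DA21} is $L^2$, and we allow $L^p$ for any $p>1$. This covers the graphons $c(xy)^{-a}$ on $(0,1]$ with $0<a<1$, and thus power laws of any exponent greater than $2$.

\begin{thm}
\label{thm:heavy}
Let $p>1$, and assume that $\rho_n\to0$ and $n\rho_n\ge1$. Then
\[
R_n\big(\{\rho_nW:\|W\|_p\le1\}\big)=o(\barm)\qquad\text{if and only if}\qquad n\rho_n=o(\log n).
\]
In that case $Q_n$ has redundancy $o(\barm)$ uniformly over the class. More precisely, there is an absolute constant $n_0$ such that, if $n\ge n_0$ and $K:=\log n/(n\rho_n)\ge2$, then every graphon $W$ satisfies
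\begin{equation}
\label{eq:heavy}
D(P_{\rho_nW}\|Q_n)\le n^{1-1/3000}+2\barm\Big(\E\big[W\log W\,\one{W>K}\big]+\frac1K\Big).
\end{equation}
\end{thm}

We prove Theorem~\ref{thm:heavy} in Section~\ref{sec:heavy}. The restriction on the degree comes entirely from asking for uniformity. For a fixed graphon there is no threshold, as the next proposition shows. It follows from a standard resolvability argument (compare \cite{BarronCover}), which is given in Appendix~\ref{app:fixed}.

\begin{prop}
\label{prop:fixed}
If $W$ is fixed, $\E[W\log^+W]<\infty$, $\rho_n\to0$ and $n\rho_n\ge1$, then $D(P_{\rho_nW}\|Q_n)=o(\barm)$.
\end{prop}

\begin{rem}
By Proposition~\ref{prop:fixed}, the expected length under $Q_n$ matches, to within $o(\barm)$, the entropy computed in \cite[Proposition 2]{DA21}. No lower bound on the growth of $n\rho_n$ has to be supplied to the encoder, and bounded degrees are allowed. One extra bit lets the encoder use the code of \cite{DA20} whenever that is shorter, which retains the guarantee for local weak limits.
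\end{rem}

Our last theorem concerns learning. An \emph{estimator} is a map that assigns a law $\widehat P(G)$ on $\mG_n$ to an observed graph $G$. Any two laws arising from $\mW_n(\lambda)$ are within distance $n\lambda$ in $\dbar$, so the goal is an error of $o(n\lambda)$.

\begin{thm}
\label{thm:learning}
Let $\epsilon\in(0,1)$. The following hold for $n$ large, with $G\sim P_W$.
\begin{enumerate}
\item There is an estimator, whose values are block models with at most $\sqrt n$ blocks, such that
\[
\sup_{W\in\mW_n((1-\epsilon)\ls)}\E\,\dbar\big(P_W,\widehat P(G)\big)\le n^{1-\epsilon^2/500}.
\]
\item There is $c(\epsilon)>0$ such that, if $(1+\epsilon)\ls\le\lambda_n=o(n)$, then every estimator satisfies
\[
\sup_{W\in\mW_n(\lambda_n)}\E\,\dbar\big(P_W,\widehat P(G)\big)\ge c(\epsilon)\,n\lambda_n.
\]
\end{enumerate}
\end{thm}

The proof is in Section~\ref{sec:learning}. All our results are information-theoretic. Like the scheme of \cite{DA21}, the code and the estimator involve all partitions of the vertex set, and we do not claim that they are efficient. We also do not claim that the exponents in Theorems~\ref{thm:below} and \ref{thm:learning} are optimal.

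\section{Coding Scheme}
\label{sec:code}

The code is a Bayesian mixture of block models. Mixtures and description lengths of this kind are familiar from the problem of selecting the number of communities \cite{Peixoto,CL}, and the bound below is of the usual type.

For $k\le n$, let $Q^{(k)}$ be the law of the following graph. Choose block probabilities $(\pi_1,\dots,\pi_k)$ uniformly from the simplex. Choose edge probabilities $\theta_{ab}$, for $a\le b$, independently and uniformly from $[0,1]$. Then sample from the resulting block model. We set
\[
Q_n:=\frac1n\sum_{k=1}^nQ^{(k)},
\]
and encode $G$ with the Shannon code for $Q_n$.

\begin{proof}[Proof of Proposition~\ref{prop:code}]
It suffices to consider a single $k$-block model $P$. Fix $G$ and an assignment of the vertices to blocks. Let $n_a$ be the size of block $a$. Let $t_{ab}$ and $m_{ab}$ be the numbers of vertex pairs and of edges between blocks $a$ and $b$. The joint probability of the assignment and $G$ is
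\[
\prod_a\pi_a^{n_a}\ \prod_{a\le b}\theta_{ab}^{m_{ab}}(1-\theta_{ab})^{t_{ab}-m_{ab}}.
\]
The first product is at most $\binom n{n_1,\dots,n_k}^{-1}$, which is $\binom{n+k-1}{k-1}\le(n+1)^{k-1}$ times its average over the simplex. Each factor of the second product is at most $\binom{t_{ab}}{m_{ab}}^{-1}$, which is $t_{ab}+1\le n^2$ times its average over $[0,1]$. Summing over assignments gives $P\le n(n+1)^{k-1}n^{k(k+1)}Q_n\le n^{4k^2}Q_n$.
\end{proof}

\section{Proof of Proposition~\ref{prop:approx}: Bounded Graphon Analysis}
\label{sec:approx-proof}

Throughout this section, $n$ is large in terms of $s$ and $C$. We put $\alpha:=1+s$, so that $1/\alpha+1/r=1$ and $r\ge3$.

\subsection{Two reductions}

We first make the latent space finite. We will prove the following statement.
\begin{quote}
$(\ast)$ If $\Omega=[n^6]$ with the uniform law $\mu$, then there is a single block model $P_V$, of the form required in Proposition~\ref{prop:approx}, such that $P_W(\mE)\le n^{-4}+(e^\Gamma P_V(\mE))^{1/r}$ for all $\mE$.
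\end{quote}
To deduce the proposition, draw $\omega_1,\dots,\omega_{n^6}$ independently from $\pi$, and let $W_\omega(i,j):=W(\omega_i,\omega_j)$. When we sample from $W_\omega$, the $n$ latent indices are distinct with probability at least $1-n^{-4}$. Given this event, and averaging over $\omega$, the graph has law $P_W$. Hence $P_W(\mE)\le n^{-4}+\E_\omega P_{W_\omega}(\mE)$. Apply $(\ast)$ to each $W_\omega$ and put $M:=\E_\omega P_{V_\omega}$. Then \eqref{eq:approx} follows from the concavity of $x\mapsto x^{1/r}$. The model $V_\omega$ will be specified by a list of $N$ indices, and taking the first suitable list makes it measurable in $\omega$.

From now on $\Omega=[n^6]$. The second reduction makes each vertex interact with only a few others. Put
\[
\Delta:=(\log n)^2,\qquad\tau:=\lambda/\Delta,\qquad B:=(n/\lambda)W.
\]
Thus $B$ takes values in $[0,1]$, and $\tau\le C/\log n$. A sample from $P_W$ can be generated in two stages. First draw an \ER \emph{host graph} $F$ with edge probability $\Delta/n$, independently of the latent variables. Then keep each edge $ij$ of $F$ independently with probability $\tau B(X_i,X_j)$.

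For $S\subseteq[n]$, let $E_F(S)$ be the number of edges of $F$ with at least one endpoint in $S$. We call $F$ \emph{good} if its degrees are at most $(1+s)\Delta$ and, for every $S$,
\begin{equation}
\label{eq:good}
E_F(S)\le n\Delta\Big(\beta-\frac{\beta^2}2+s\Big),\qquad\text{where }\beta=|S|/n.
\end{equation}
The mean of $E_F(S)$ is at most $n\Delta(\beta-\beta^2/2)$. By Freedman's inequality and a union bound, $F$ fails to be good with probability at most $ne^{-s^2\Delta/3}+2^ne^{-s^2n\Delta/2}\le n^{-4}$.

\subsection{A codebook for one vertex}

For a law $Q$ and a real function $f$ on a finite set, define
\[
\|f\|_Q:=\Big(\sum_y|f(y)|^\alpha Q(y)^{1-\alpha}\Big)^{1/\alpha}.
\]
A term with $Q(y)=0$ is read as $0$ if $f(y)=0$, and as $\infty$ otherwise. This weighted $\ell^\alpha$ norm is multiplicative under tensor products, and $\|Q\|_Q=1$. We also have
\begin{align}
\|f\|_Q&\le\theta^{-1/r}\|f\|_{Q'}&&\text{if }Q\ge\theta Q',\label{eq:mono}\\
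P(\mE)&\le\|P\|_Q\,Q(\mE)^{1/r}&&\text{for laws $P,Q$ and events $\mE$},\label{eq:holder}
\end{align}
where \eqref{eq:holder} is H\"older's inequality.

For $x\in\Omega$ and $y\in\Omega^j$, define two laws on $\{0,1\}^j$ by
\[
f_{x,y}:=\bigotimes_{l=1}^j\Ber(\tau B(x,y_l)),\qquad q_j:=\Ber(\tau/e)^{\otimes j}.
\]
The first describes which edges are kept at a vertex with latent value $x$, when its neighbors in $F$ have latent values $y$. Put $c:=\kappa/\Delta=\tau(1/e+2s)$.

\begin{lem}
\label{lem:edge}
For all $j$, $x$ and $y$, we have $\|f_{x,y}\|_{q_j}\le e^{cj/r}$.
\end{lem}

\begin{proof}
By multiplicativity we may take $j=1$. Uniformly in $b\in[0,1]$,
\[
\|\Ber(\tau b)\|_{q_1}^\alpha=\tau b^\alpha e^s+(1-\tau b)^\alpha(1-\tau/e)^{-s}=1+\tau\Big(b^\alpha e^s-\alpha b+\frac se\Big)+O(\tau^2).
\]
The expression in parentheses is convex in $b$. It equals $s/e$ at $b=0$, and $e^s-1-s+s/e\le s^2+s/e$ at $b=1$. For $n$ large the right hand side is therefore at most $1+\tau(s/e+2s^2)\le e^{sc}$. Since $s/\alpha=1/r$, the lemma follows.
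\end{proof}

The next lemma provides one codebook that works for every possible neighborhood.

\begin{lem}
\label{lem:codebook}
There are $x_1,\dots,x_N\in\Omega$ whose empirical measure $\nu$ has the following property. For all $j\le2\Delta$ and $y\in\Omega^j$, the function $g_y:=\int f_{x,y}\,d\mu(x)-\int f_{x,y}\,d\nu(x)$ satisfies
\[
\|g_y\|_{q_j}\le3\,(e^{cj}/N)^{1/r}.
\]
\end{lem}

\begin{proof}
Draw the $x_l$ independently from $\mu$. Fix $j$ and $y$, and write $\|\cdot\|$ for $\|\cdot\|_{q_j}$ and $a$ for $e^{cj/r}$. Let $\varepsilon_l$ be independent uniform signs. Since $\alpha\le2$, any reals $z_l$ satisfy
\[
\E\Big|\sum_l\varepsilon_lz_l\Big|^\alpha\le\Big(\sum_lz_l^2\Big)^{\alpha/2}\le\sum_l|z_l|^\alpha.
\]
Using symmetrization, then this inequality in each coordinate, and then Lemma~\ref{lem:edge}, we get
\[
\E\|g_y\|\le\frac2N\,\E\Big\|\sum_l\varepsilon_lf_{x_l,y}\Big\|\le\frac2N\Big(\sum_l\E\|f_{x_l,y}\|^\alpha\Big)^{1/\alpha}\le2aN^{-1/r}.
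\]
Changing one $x_l$ changes $\|g_y\|$ by at most $2a/N$. By the bounded difference inequality, $\|g_y\|>3aN^{-1/r}$ has probability at most $\exp(-N^{1-2/r}/2)\le\exp(-n^{1/12}/2)$. There are only $\exp(O(\log^3n))$ pairs $(j,y)$, so a union bound completes the proof.
\end{proof}

We can now define the block model in $(\ast)$. Add a \emph{blank} latent value $\circ$, and extend $B$ by setting $B(\circ,\cdot)=B(\cdot,\circ):=1/e$. Let $\nu':=(1-\eta)\nu+\eta\delta_\circ$, and let $V$ be the graphon $(\lambda/n)B$ with latent law $\nu'$. With one block for each of $x_1,\dots,x_N,\circ$, it has the required form. It does not depend on the host graph.

\subsection{Replacing the vertices one at a time}

Fix a good host graph $F$. For $0\le k\le n$ and $S\subseteq[k]$, we define two laws $P_{k,S}$ and $Q_{k,S}$ on the set of spanning subgraphs of $F-S$. Under both, the latent variables are independent, and edge $ij$ is kept with probability $\tau B(X_i,X_j)$. Under both, the vertices in $[k]\setminus S$ have latent law $\nu$. The vertices $k+1,\dots,n$ have latent law $\mu$ under $P_{k,S}$, and $\nu'$ under $Q_{k,S}$. Put
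\[
T_{k,S}:=\|P_{k,S}\|_{Q_{k,S}}.
\]
Then $T_{n,S}=1$ for all $S$. Also, $P_{0,\emptyset}$ and $Q_{0,\emptyset}$ are the conditional laws, given $F$, of samples from $P_W$ and $P_V$.

\begin{lem}
\label{lem:step}
Let $k<n$, $S\subseteq[k]$ and $v:=k+1$, and let $j$ be the degree of $v$ in $F-S$. Then
\[
T_{k,S}\le(1-\eta)^{-1/r}\,T_{v,S}+3\Big(\frac{e^{cj}}{\eta N}\Big)^{1/r}T_{v,S\cup\{v\}}.
\]
\end{lem}

\begin{proof}
Put $S':=S\cup\{v\}$. Write a subgraph of $F-S$ as $(Y,Y')$, where $Y\in\{0,1\}^j$ records the edges at $v$ and $Y'$ is a subgraph of $F-S'$. Conditioning on whether $v$ is blank gives
\[
Q_{k,S}=(1-\eta)\,Q_{v,S}+\eta\,q_j\otimes Q_{v,S'}.
\]
Let $J:=P_{k,S}-P_{v,S}$. By the triangle inequality and \eqref{eq:mono},
\begin{equation}
\label{eq:split}
T_{k,S}\le\|P_{v,S}\|_{Q_{k,S}}+\|J\|_{Q_{k,S}}\le(1-\eta)^{-1/r}\,T_{v,S}+\eta^{-1/r}\|J\|_{q_j\otimes Q_{v,S'}}.
\end{equation}

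Let $X'$ denote the latent variables of the vertices outside $S'$. Its law is the same under $P_{k,S}$, $P_{v,S}$ and $P_{v,S'}$, and it is supported on values in $\Omega$. Let $y(X')\in\Omega^j$ list the latent values of the neighbors of $v$. The laws $P_{k,S}$ and $P_{v,S}$ differ only in the law of $X_v$, so
\[
J(Y,Y')=\E\big[g_{y(X')}(Y)\,\mathbb P(Y'\mid X')\big].
\]
For fixed $Y'$, the triangle inequality and Lemma~\ref{lem:codebook} give
\[
\|J(\cdot,Y')\|_{q_j}\le3(e^{cj}/N)^{1/r}\,\E\,\mathbb P(Y'\mid X')=3(e^{cj}/N)^{1/r}\,P_{v,S'}(Y').
\]
Raise this to the power $\alpha$, multiply by $Q_{v,S'}(Y')^{1-\alpha}$, and sum over $Y'$. We obtain
\[
\|J\|_{q_j\otimes Q_{v,S'}}\le3(e^{cj}/N)^{1/r}\,T_{v,S'}.
\]
Substituting into \eqref{eq:split} proves the lemma.
\end{proof}

In Lemma~\ref{lem:step} we have $j=E_F(S\cup\{v\})-E_F(S)$. In other words, each edge is charged only once, when the first of its endpoints is deleted. Iterating the lemma from $k=0$ to $k=n$ therefore gives
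\begin{equation}
\label{eq:expansion}
T_{0,\emptyset}\le(1-\eta)^{-n/r}\sum_{S\subseteq[n]}3^{|S|}\exp\Big(\frac{c\,E_F(S)-|S|\log(\eta N)}r\Big).
\end{equation}

We bound the sum in two ways. First, $c\,E_F(S)\le(1+s)\kappa|S|$ by the degree bound, so the sum is at most
\[
\Big(1+3\big(e^{(1+s)\kappa}/(\eta N)\big)^{1/r}\Big)^n.
\]
Since $-\log(1-\eta)\le2\eta$, this gives $r\log T_{0,\emptyset}\le\Gamma_1$. Second, $\sum_S3^{|S|}=4^n$, and bounding the exponent by \eqref{eq:good} gives $r\log T_{0,\emptyset}\le\Gamma_2$.

By \eqref{eq:holder}, every good $F$ satisfies $P_W(\mE\mid F)\le(e^\Gamma P_V(\mE\mid F))^{1/r}$. Now average over $F$, using the concavity of $x\mapsto x^{1/r}$, and add the probability that $F$ is not good. This proves $(\ast)$, and with it Proposition~\ref{prop:approx}. \qed

\section{Proof of Theorem~\ref{thm:heavy}: Heavy-Tailed Analysis}
\label{sec:heavy}

We first prove \eqref{eq:heavy}. Write $\rho=\rho_n$, and define
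\[
w:=\min\{1,\rho W\},\qquad w_1:=\min\{w,\rho K\},\qquad w_2:=\frac{w-w_1}{1-w_1}.
\]
Here $\rho K=(\log n)/n$. Given the latent variables $X$, let $G_1$ and $G_2$ be independent graphs with edge probabilities $w_1$ and $w_2$. Since $1-w=(1-w_1)(1-w_2)$, their union has law $P_{\rho W}$. Note that $w_2\le\rho W\one{W>K}$.

We have $w_1\in\mW_n((1-\epsilon)\ls)$ with $\epsilon=1-2/e$, and $\epsilon^2/200>1/3000$. Take the parameters \eqref{eq:params}. By Corollary~\ref{cor:approx} and \eqref{eq:budget}, there is a mixture $M'$ of $(N+1)$-block models with
\[
D(P_{w_1}\|M')+4(N+1)^2\log n\le n^{1-1/3000}.
\]
Let $U$ be the \ER law with edge probability $\rho/K$. Let $M''$ be the law of the union of independent samples from $M'$ and $U$. This is again a mixture of $(N+1)$-block models, so $M''\le n^{4(N+1)^2}Q_n$.

The graph $G_2$ is independent of $G_1$ given $X$. By data processing, the chain rule and convexity,
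\[
D(P_{\rho W}\|M'')\le D(P_{G_1,G_2}\|M'\otimes U)\le D(P_{w_1}\|M')+\binom n2\E\,d_b(w_2\|\rho/K).
\]
By \eqref{eq:db},
\[
d_b(w_2\|\rho/K)\le\rho W\log(KW)\one{W>K}+2\rho/K\le2\rho\big(W\log W\,\one{W>K}+1/K\big).
\]
Together these bounds give \eqref{eq:heavy}.

Suppose that $n\rho_n=o(\log n)$, so that $K\to\infty$. If $\|W\|_p\le1$ and $K$ is large, then $\E[W\log W\one{W>K}]\le K^{1-p}\log K$. Since $\barm\ge(n-1)/2$, the right hand side of \eqref{eq:heavy} is $o(\barm)$, uniformly in $W$.

Conversely, suppose that $n\rho_n\ge a\log n$ along a subsequence, where $0<a\le1$. Put $h:=e/a$, $\lambda:=hn\rho_n$ and $\beta:=h^{-p}/2$. Then $\lambda\ge2\ls$, so $\beta\le\frac12\le1-\ls/\lambda$. Let $W$ be the random graphon of Proposition~\ref{prop:converse}. The graphon $W/\rho_n$ is bounded by $h$ and vanishes outside a set of measure at most $2\beta$. Hence $\|W/\rho_n\|_p^p\le2\beta h^p=1$. By \eqref{eq:capacity}, the minimax redundancy along the subsequence is at least $(\beta^2h/e-o(1))\barm$. \qed

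\section{Proof of Converse (Proposition~\ref{prop:converse})}
\label{sec:converse}

The construction has two kinds of vertices. Those of the first kind have cheap labels and serve to identify the labels of the others. Those of the second kind have about $\sqrt n$ possible labels, and they interact through a table that is too large to learn.

Write $\beta=\beta_n$ and $\sigma:=\lambda/n$, and note that $\lambda\to\infty$. Let $\Omega$ be the disjoint union of sets $\mA$ and $\mB$ of sizes
\[
k:=\lceil\lambda^2\rceil\qquad\text{and}\qquad N:=\lceil\lambda\sqrt n\rceil.
\]
Give them masses $1-\beta$ and $\beta$, spread uniformly. For each unordered pair $\{x,y\}$ that meets $\mB$, including those with $x=y$, let $\xi_{xy}$ be an independent $\Ber(1/e)$ variable. Set $W(x,y):=\sigma\xi_{xy}$ on these pairs, and $W:=0$ on $\mA\times\mA$. Let $\xi'$ consist of the entries between $\mA$ and $\mB$, and $\xi''$ of the entries within $\mB$.

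Let $G:=(G_1,\dots,G_j)$, and let $X$ be the list of all $jn$ latent variables. Since $X$ is independent of $\xi$,
\begin{equation}
\label{eq:conv-split}
I(W;G)\ge I(\xi'';G\mid\xi')\ge I(\xi'';G\mid X,\xi')-H(X\mid G,\xi').
\end{equation}
The proposition follows from \eqref{eq:conv-split} and the next two lemmas.

\begin{lem}
We have $I(\xi'';G\mid X,\xi')\ge j\beta^2n\lambda/(2e)-o(n\lambda)$.
\end{lem}

\begin{proof}
Condition on $X$ and $\xi'$. For $x,y\in\mB$, let $t_{xy}$ be the number of vertex pairs, in all $j$ graphs, whose labels are $\{x,y\}$. The entries of $\xi''$ are independent, and each affects only its own vertex pairs. The mutual information is therefore a sum over the entries.

For one entry, keep only the indicator that at least one of its $t=t_{xy}$ pairs is an edge. This indicator is $0$ if $\xi_{xy}=0$. If $\xi_{xy}=1$, it has law $\Ber(\theta)$, where $\theta:=1-(1-\sigma)^t\ge t\sigma-\binom t2\sigma^2$. Put $q:=1/e$. Using $\log z\ge1-1/z$, the information in the indicator is
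\[
q\,d_b(\theta\|q\theta)+(1-q)\,d_b(0\|q\theta)\ge q\Big(\theta\log\frac1q-(1-q)\theta\Big)+(1-q)q\theta=\frac\theta e.
\]

Now $\E\sum t_{xy}=j\binom n2\beta^2$. Two disjoint vertex pairs have the same labels in $\mB$ with probability at most $2/N^2$. Two pairs that share one vertex do so with probability at most $1/N$. Hence
\[
\sigma^2\,\E\sum\binom{t_{xy}}2\le\sigma^2\Big(\frac{n^4}{N^2}+\frac{n^3}N\Big)\le n+\lambda\sqrt n=o(n\lambda).
\]
Summing over the entries proves the lemma.
\end{proof}

\begin{lem}
We have $H(X\mid G,\xi')=o(n\lambda)$.
\end{lem}

\begin{proof}
Let $Z$ be obtained from $X$ by replacing every label in $\mB$ with one common symbol. Then $H(Z)\le jn\log(k+1)=o(n\lambda)$. It remains to show that $H(X_v\mid Z,G,\xi')=o(\lambda)$ for each vertex $v$. For this we may condition on $X_v\in\mB$.

Let $\mA_v$ be the set of labels in $\mA$ that appear on neighbors of $v$, and put $L:=|\mA_v|$. Consider the list of all $x\in\mB$ such that $\xi_{xa}=1$ for every $a\in\mA_v$. This list is a function of $(Z,G,\xi')$, and it contains $X_v$. Given $X_v$, the set $\mA_v$ is independent of the rows of $\xi'$ other than row $X_v$. Given $X_v$ and $\mA_v$, the expected size of the list is thus at most $1+Ne^{-L}$. By Jensen's inequality,
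\[
H(X_v\mid Z,G,\xi')\le\E\log(1+Ne^{-L})\le\log2+\E(\log N-L)_+.
\]

Let $L'$ be the number of neighbors of $v$ with labels in $\mA$. Given row $X_v$ of $\xi'$, it is binomial with parameters $n-1$ and $(1-\beta)\sigma\zeta$, where $\zeta$ is the fraction of ones in that row. Therefore
\[
\E L'=(1-\beta)\lambda/e-O(1),\qquad\operatorname{Var}L'\le\lambda+\lambda^2\operatorname{Var}\zeta\le\lambda+1.
\]
Moreover, $L'-L$ is at most the number of pairs of neighbors of $v$ that have the same label in $\mA$. This number has mean at most $\lambda^2/(2k)\le1$. It follows that
\[
\E(\log N-L)_+\le\big(\log N-(1-\beta)\lambda/e\big)_++O(\sqrt\lambda).
\]
By the assumption on $\beta$, we have $(1-\beta)\lambda/e\ge\ls/e=\frac12\log n$. On the other hand, $\log N\le\frac12\log n+\log(2\lambda)$. The right hand side is therefore $O(\sqrt\lambda)=o(\lambda)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:learning}: Learning Analysis}
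\label{sec:learning}

We need two comparisons between $\dbar$ and likelihoods. The first is in the spirit of Marton's work on blowing up \cite{Marton}. The second uses the Lipschitz log-likelihood argument of Polyanskiy and Wu \cite{PW}. Both are proved in Appendix~\ref{app:transport}.

\begin{lem}
\label{lem:overlap}
If $\lambda\ge1$ and $W,V\in\mW_n(\lambda)$, then
\[
\sum_G\min\{P_W(G),P_V(G)\}\le4\exp\Big(-\frac{\dbar(P_W,P_V)^2}{20n\lambda^2}\Big).
\]
\end{lem}

\begin{lem}
\label{lem:reverse}
Let $\lambda\le n/2$, $\delta\in(0,1)$ and $W,V\in\mW_n(\lambda)$. With $V^\delta:=\max\{V,\delta\lambda/n\}$, we have
\[
D(P_W\|P_{V^\delta})\le2\log(2/\delta)\,\dbar(P_W,P_V)+\delta\big(1+\log(2/\delta)\big)n\lambda.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:learning}]
For part 1, take the parameters \eqref{eq:params} and put $u:=n^{1-\epsilon^2/200}$. Let $\mN$ be the set of $(N+1)$-block graphons that have the block probabilities of Proposition~\ref{prop:approx} and take values in $\{i\lambda/n^3:0\le i\le n^2\}$. By \eqref{eq:budget}, we have $2|\mN|\le n^{4(N+1)^2}\le e^u$. Let $\hW$ maximize $P_V(G)$ over $V\in\mN$, and set $\widehat P(G):=P_{\hW}$.

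Round the values of a model in the mixture $M$ up to this grid. This divides the probability of any graph by at most $(1+n^{-2})^{n^2/2}\le2$. Hence the uniform mixture $Q$ over $\mN$ satisfies $Q\ge M/(2|\mN|)$. By Corollary~\ref{cor:approx} and \eqref{eq:budget}, with probability at least $1-3n^{-4}$ we have
\[
P_{\hW}(G)\ge Q(G)\ge e^{-u}P_W(G).
\]
Put $t:=\lambda\sqrt{60nu}$. If $V\in\mN$ and $\dbar(P_W,P_V)\ge t$, then Lemma~\ref{lem:overlap} gives
\[
P_W\big(P_V(G)\ge e^{-u}P_W(G)\big)\le e^u\sum_G\min\{P_W(G),P_V(G)\}\le4e^{-2u}.
\]
By a union bound, $\dbar(P_W,P_{\hW})<t$ with probability at least $1-3n^{-4}-4e^{-u}$. This distance never exceeds $n\lambda$, and $t=O(n^{1-\epsilon^2/400}\log n)$. Part 1 follows.

For part 2, write $\lambda=\lambda_n$, and let $W$ be the random graphon of Proposition~\ref{prop:converse} with $\beta_n=1-\ls/\lambda$. That proposition bounds $I(W;G_1,G_2)$ from below, while Theorem~\ref{thm:main} and \eqref{eq:capacity} bound $I(W;G_1)$ from above. We get
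\[
I(W;G_2\mid G_1)=I(W;G_1,G_2)-I(W;G_1)\ge\Psi_n(\lambda)-o(n\lambda)\ge c_0n\lambda
\]
for $n$ large, where $c_0:=\epsilon^2/(4e(1+\epsilon)^2)$.

Given an estimator $\widehat P$, let $\hW=\hW(G_1)$ minimize $\dbar(P_V,\widehat P(G_1))$ over the finitely many possible values $V$ of $W$. By the triangle inequality, $\dbar(P_W,P_{\hW})\le2\dbar(P_W,\widehat P(G_1))$. The law $P_{\hW^\delta}$ is a function of $G_1$, so $\E D(P_W\|P_{\hW^\delta})\ge I(W;G_2\mid G_1)$. Choose $\delta$ so that $\delta(1+\log(2/\delta))\le c_0/2$. Lemma~\ref{lem:reverse} then yields
\[
\E\,\dbar\big(P_W,\widehat P(G_1)\big)\ge\frac{c_0}{8\log(2/\delta)}\,n\lambda.
\]
The supremum over $W$ is at least this average.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:fixed}}
\label{app:fixed}

A product-measurable function depends on only countably many measurable rectangles. We can therefore choose increasingly fine finite partitions of $\Omega$ such that the averages $W_l$ of $W$ over products of cells converge to $W$ almost surely, by martingale convergence.

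Fix $l$ and $\delta>0$, and put $V:=W_l+\delta$. Then $P_{\rho_nV}$ is a block model with a fixed number of blocks. By Proposition~\ref{prop:code}, replacing it with $Q_n$ costs $O(\log n)=o(\barm)$. The graphon $V$ is bounded and bounded away from zero. By \eqref{eq:same-space}, the first inequality in \eqref{eq:db}, and dominated convergence,
\[
\limsup_{n\to\infty}\frac{D(P_{\rho_nW}\|Q_n)}{\barm}\le\E\Big[W\log\frac WV+V-W\Big]\le\E[W\log W]-\E[W_l\log W_l]+\delta.
\]
Since $x\log x$ is bounded below, Fatou's lemma gives $\liminf_l\E[W_l\log W_l]\ge\E[W\log W]$. Letting $l\to\infty$ and $\delta\to0$ completes the proof. \qed

\section{Proofs for Lemmas in Section~\ref{sec:learning}}
\label{app:transport}

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Let $t:=\dbar(P_W,P_V)$, so that $t\le n\lambda$. Choose a $1$-Lipschitz function $\varphi$ whose means under $P_W$ and $P_V$ differ by $t$. Split $\mG_n$ according to whether $\varphi$ is above or below the midpoint of these means. It then suffices to show that, under either law, a deviation of $t/2$ from the mean in a given direction has probability at most $2\exp(-t^2/(20n\lambda^2))$.

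Changing one latent variable changes $\E[\varphi\mid X]$ by at most $\lambda$. By the bounded difference inequality, $\E[\varphi\mid X]$ deviates from its mean by $t/4$ with probability at most $\exp(-t^2/(8n\lambda^2))$. Given $X$, expose the vertex pairs one at a time. The resulting martingale for $\varphi$ has increments bounded by $1$, and its conditional variances sum to at most $n\lambda/2$. By Freedman's inequality and $t\le n\lambda$, the function $\varphi$ deviates from $\E[\varphi\mid X]$ by $t/4$ with probability at most $\exp(-t^2/(20n\lambda))$. Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reverse}]
Put $\sigma:=\lambda/n$. Given the latent variables, adding an edge multiplies the probability of a graph under $V^\delta$ by a factor in $[\delta\sigma,\sigma/(1-\sigma)]$. The same is true after averaging over the latent variables, and it is also true for $W^\delta$. The endpoints of this interval have ratio at most $2/\delta$. Hence $h:=\log(P_{W^\delta}/P_{V^\delta})$ is $2\log(2/\delta)$-Lipschitz.

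The mean of $h$ under $P_{V^\delta}$ is $-D(P_{V^\delta}\|P_{W^\delta})\le0$. Using the same latent variables for $V$ and $V^\delta$ shows that $\dbar(P_V,P_{V^\delta})\le\delta n\lambda/2$. Therefore
\[
\E_{P_W}h\le2\log(2/\delta)\,\dbar(P_W,P_{V^\delta})\le2\log(2/\delta)\big(\dbar(P_W,P_V)+\delta n\lambda/2\big).
\]
By \eqref{eq:same-space} and \eqref{eq:db}, we have $D(P_W\|P_{W^\delta})\le\binom n2\cdot2\delta\sigma\le\delta n\lambda$. The lemma follows because $D(P_W\|P_{V^\delta})=D(P_W\|P_{W^\delta})+\E_{P_W}h$.
\end{proof}

\end{document}
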